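\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\prism}{\overline{C_6}}
\newcommand{\coRP}{\mathsf{coRP}}
\newcommand{\diag}{\operatorname{diag}}

\title{$K_4$-free and $\prism$-free matching covered graphs:\\ characterizations and consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ear decomposition theory of matching covered graphs singles out three conformal minors: the two-vertex cubic graph $\theta$, the complete graph $K_4$, and the triangular prism $\prism$. Joshi, Diwan, Raghul and Kothari [arXiv, 2024] characterized the $\theta$-free graphs, which form a small subclass of the $\prism$-free ones. For $K_4$ and $\prism$, Kothari and Murty [{\em J.~Graph Theory}, 2016] settled the planar case, and the nonplanar case has remained open.

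We characterize all three classes, with no planarity assumption, by explicit identities in the inverse of the Tutte matrix over a field of characteristic two. To any three edges with a common end we attach a rational function. These functions all equal $1$ precisely when the graph is $\theta$-free, and they all equal $0$ precisely when it is $K_4$-free. The proof shows that a graph is $K_4$-free if and only if its perfect matchings have a parity that behaves like the sign of a permutation. A second function detects two disjoint odd cycles whose deletion leaves a matchable graph. Together with a theorem of Lucchesi, Carvalho, Kothari and Murty [{\em SIAM J.~Discrete Math.}, 2018], it characterizes the $\prism$-free graphs.

It follows that $K_4$-free graphs, $\prism$-free graphs, solid bricks and Birkhoff--von Neumann graphs can be recognized in randomized polynomial time with one-sided error. For near-bipartite graphs we give deterministic algorithms. In general, derandomization remains open.
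\end{abstract}

\section{Introduction and summary of results}

Graphs are finite and loopless, and $n$ denotes the order. Our matching terminology is that of Lucchesi and Murty~\cite{LM}.

A graph with a perfect matching is \emph{matchable}. It is \emph{matching covered} if, in addition, it is connected, has at least two vertices, and every edge belongs to a perfect matching. A subgraph $H$ of $G$ is \emph{conformal} when $G-V(H)$ is matchable. Replacing each edge of a graph $J$ by a path of odd length produces a \emph{bisubdivision} of $J$. We call $G$ \emph{$J$-based} if it contains a conformal bisubdivision of $J$, and \emph{$J$-free} if it does not. We use these two terms for all matchable graphs.

The \emph{bricks} are the $3$-connected graphs in which the deletion of any two vertices leaves a matchable graph~\cite{ELP}. The tight cut decomposition assigns to each matching covered graph $G$ a list of simple bricks, \emph{the bricks of $G$}. This list is unique~\cite{L87} and can be computed in polynomial time; see~\cite{LM}.

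\subsection{$\theta$-freeness and related problems}

Let $\theta$ consist of two vertices joined by three edges, and let $\prism$ be the triangular prism. Ear decompositions yield two dichotomies. A matching covered graph with a vertex of degree three or more is $\theta$-based or $K_4$-based (see~\cite{JDRK,KLLS}), and a nonbipartite one is $K_4$-based or $\prism$-based~\cite{L83}. Hence there are three classes to understand.

\begin{problem}\label{prob:main}
For each $J\in\{\theta,K_4,\prism\}$, characterize the $J$-free matching covered graphs, and recognize them efficiently.
\end{problem}

Joshi, Diwan, Raghul and Kothari~\cite{JDRK} solved the case $J=\theta$. They build every $\theta$-free graph from $K_2$, the $2$-cycle, $K_4$ and the Petersen graph by gluing along barriers and $2$-separations, and they deduce a polynomial time algorithm. Since $\prism$ is $\theta$-based, their theorem describes a subclass of the $\prism$-free graphs, one in which only two bricks occur. They list the other two cases as open for nonplanar graphs. According to~\cite{KCLL}, both are open even for near-bipartite graphs.

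Kothari and Murty~\cite{KM} reduced those two cases to bricks, and showed that the $K_4$-free planar bricks are the ones with exactly two odd faces. To state what is known about $\prism$, we need some definitions.

A \emph{conformal bicycle} is a pair of vertex-disjoint odd cycles whose union is conformal. A brick is \emph{solid} if and only if it has no conformal bicycle; this description is due to Reed and Wakabayashi (see~\cite{CLM,LCKM}). The \emph{tricorn} arises from $K_4$ by expanding three vertices into triangles. A \emph{staircase} consists of two disjoint paths $u_1\dots u_r$ and $v_1\dots v_r$ with $r\geqslant2$, the edges $u_iv_i$, and two further adjacent vertices, one joined to $u_1,v_1$ and the other to $u_r,v_r$. We call the Petersen graph, the tricorn, and the staircases of order divisible by four \emph{exceptional}.

\begin{theorem}\label{thm:known}{\sc[Reductions for $K_4$ and $\prism$]}
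\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item {\rm\cite{KM}} For $J\in\{K_4,\prism\}$, a matching covered graph is $J$-free if and only if all its bricks are.
\item {\rm\cite{KM}} The simple planar $\prism$-free bricks are the odd wheels, the staircases of order divisible by four, and the tricorn.
\item {\rm\cite{LCKM}} A simple nonplanar brick other than the Petersen graph is $\prism$-free if and only if it is solid. The Petersen graph is $\prism$-free.
\end{enumerate}
\end{theorem}

Thus the case $J=\prism$ amounts to the recognition of solid bricks. That is itself an open problem~\cite{LCKM}, known to lie in $\mathsf{coNP}$.

\subsection{Our characterizations}

Parallel edges have no bearing on $K_4$-freeness or $\prism$-freeness, and the $2$-cycle is the only $\theta$-free matching covered graph that has them~\cite{JDRK}. We therefore state our results for simple graphs.

\subsubsection{A parity for perfect matchings}

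In a bipartite graph each perfect matching is a bijection between the colour classes, and so it has a sign. The sign changes when we switch along an alternating cycle of length $0\pmod 4$, and it is preserved when the length is $2\pmod4$. Our first result says that $K_4$ is the only obstruction to such a sign in general.

\begin{theorem}\label{thm:parity}{\sc[Parity Theorem]}\newline
A simple matchable graph is $K_4$-free if and only if its perfect matchings can be labelled $0$ and $1$ so that, whenever $M\triangle N$ is a single cycle, the labels of $M$ and $N$ differ exactly when the length of that cycle is divisible by four.
\end{theorem}

\subsubsection{Identities in the inverse of the Tutte matrix}

Let $G=(V,E)$ be simple and matchable. Take an indeterminate $x_e$ for each edge, and work over the field $\mathbb F_2(x_e:e\in E)$. The \emph{Tutte matrix} $A$ has $A_{ij}=A_{ji}=x_{ij}$ for $ij\in E$, and zeros elsewhere. It is invertible~\cite{T47}, and we write $P:=A^{-1}$. For vertices $u,v,a,b,y$, define
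\begin{align*}
w(v;a,b)&:=\sum_{i,j\in V}A_{ij}^2\,P_{vi}P_{ai}\,P_{vj}P_{bj},\\
\gamma(y)&:=\sum_{\{i,j\}\subseteq V}A_{yi}A_{yj}P_{ij},
\qquad\qquad
\rho(u,v):=\sum_{y\in V}\gamma(y)\,P_{uy}P_{vy}.
\end{align*}
The sum defining $w$ is over ordered pairs, and the one defining $\gamma$ is over unordered pairs.

A \emph{claw} $(v;a,b,c)$ is a vertex $v$ with three distinct neighbours $a,b,c$, which may be adjacent to one another. If $G$ is matching covered, then $P_{uv}\ne0$ for every edge $uv$, and we may set
\[
\kappa(v;a,b,c):=\frac{w(v;a,b)}{P_{va}P_{vb}}+\frac{w(v;b,c)}{P_{vb}P_{vc}}+\frac{w(v;c,a)}{P_{vc}P_{va}}.
\]

\begin{theorem}\label{thm:main}{\sc[Main Theorem]}\newline
Let $G$ be a simple matching covered graph.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $G$ is $\theta$-free if and only if $\kappa=1$ for every claw.
\item $G$ is $K_4$-free if and only if $\kappa=0$ for every claw.
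\item $G$ is $\prism$-free if and only if each brick of $G$ is exceptional or satisfies $\rho(u,v)=0$ for all of its edges $uv$. Here $\rho$ is computed in the brick.
\end{enumerate}
\end{theorem}

Statement $(i)$ identifies the class of~\cite{JDRK} with one constant value of $\kappa$; the description given there is more explicit. The progress on Problem~\ref{prob:main} lies in $(ii)$ and $(iii)$. The new ingredient of $(iii)$ is the following.

\begin{theorem}\label{thm:bicycle}{\sc[Detecting Conformal Bicycles]}\newline
An edge $uv$ of a simple matchable graph lies in a conformal bicycle if and only if $\rho(u,v)\neq0$.
\end{theorem}

Our methods have several antecedents. Random evaluation of the Tutte matrix goes back to Lov\'asz~\cite{L79}, and the use of its inverse to Rabin and Vazirani~\cite{RV}. Cancelling cycles modulo powers of two is central to the algorithms of Bj\"orklund and Husfeldt~\cite{BH}, and of Bj\"orklund, Husfeldt and Kaski~\cite{BHK}. Closest in spirit is the recent proof by Pant and Singh~\cite{PS} that Pfaffian recognition is in $\coRP$, which also uses one inverse in characteristic two. Their polynomial enumerates single perfect matchings of the wrong sign. Ours enumerate triples of perfect matchings, and configurations containing odd cycles.

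\subsection{Consequences of our characterizations}

\subsubsection{Recognition}

Let $\omega$ be a constant such that $n\times n$ matrices can be multiplied and inverted with $O(n^\omega)$ field operations.

\begin{theorem}\label{thm:alg}{\sc[Randomized Tests]}\newline
One can test whether a simple matchable graph has a conformal bisubdivision of $K_4$, and whether it has a conformal bicycle, with $O(n^\omega)$ operations in a finite field of order $O(n)$. Neither test reports a subgraph that does not exist, and each detects an existing one with probability at least $1/2$.
\end{theorem}

A matching covered graph is \emph{Birkhoff--von Neumann} if the nonnegativity and degree constraints suffice to describe its perfect matching polytope. By a result of Balas~\cite{Bal}, this happens exactly when there is no conformal bicycle. The complexity of recognizing these graphs is discussed as an open problem in~\cite{CKWL}.

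\begin{corollary}\label{cor:corp}
The recognition problems for $K_4$-free matching covered graphs, $\prism$-free matching covered graphs, solid bricks and Birkhoff--von Neumann graphs all lie in $\coRP$. When a conformal bisubdivision of $K_4$ or of $\prism$ exists, one can be found with high probability in polynomial time.
\end{corollary}

In particular, none of these recognition problems is $\mathsf{coNP}$-hard unless $\mathsf{NP}=\mathsf{RP}$.

\subsubsection{Near-bipartite graphs}

A nonbipartite matching covered graph $G$ is \emph{near-bipartite} if it has edges $e,f$ such that $H:=G-e-f$ is bipartite and matching covered. Counting vertices shows that the ends $a_1,a_2$ of one of these edges lie in one colour class of $H$, and the ends $b_1,b_2$ of the other lie in the opposite class. Moreover, each perfect matching of $G$ contains both edges or neither. We say that $H$ \emph{links} $(s_1t_1,s_2t_2)$ if it has an $s_1t_1$-path and an $s_2t_2$-path that are vertex-disjoint and whose union is conformal in $H$.

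\begin{theorem}\label{thm:nb}{\sc[Near-bipartite Graphs]}\newline
Let $G$ be a simple near-bipartite graph, with the notation above.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $G$ is $K_4$-based if and only if $H$ links both $(a_1b_1,a_2b_2)$ and $(a_1b_2,a_2b_1)$.
\item $G$ has a conformal bicycle if and only if $H$ links $(a_1a_2,b_1b_2)$.
\item Whether $G$ is $K_4$-free, and whether it is $\prism$-free, can be decided in deterministic polynomial time.
\end{enumerate}
\end{theorem}

\subsubsection{Lengths of conformal cycles modulo 4}

The authors of~\cite{JDRK} also ask for the graphs whose conformal cycles all have length $2\pmod4$, and for those whose conformal cycles all have length $0\pmod4$. They answer the second question for cubic graphs. Put
\[
\sigma(v;a):=\sum_{i,j\in V}A_{ij}^2P_{ij}P_{vi}P_{aj},
\qquad
\eta(v;a,b):=w(v;a,b)+P_{va}\,\sigma(v;b)+P_{vb}\,\sigma(v;a).
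\]

\begin{theorem}\label{thm:mod4}{\sc[Conformal Cycles modulo 4]}\newline
Let $G$ be simple and matchable, and let $va,vb$ range over all pairs of distinct adjacent edges. Every conformal cycle has length $2\pmod 4$ if and only if $\eta(v;a,b)=0$ for all such pairs. Every conformal cycle has length $0\pmod4$ if and only if $\eta(v;a,b)=P_{va}P_{vb}$ for all such pairs. Both properties can be recognized in $\coRP$.
\end{theorem}

\subsubsection{What remains open}

Our characterizations are algebraic. Unlike the theorem of~\cite{JDRK}, they do not generate the graphs from building blocks, and they do not give $\mathsf{NP}$ certificates. Beyond Theorem~\ref{thm:nb}, we have not been able to remove the randomness.

\begin{problem}
Can $K_4$-free graphs and $\prism$-free graphs be recognized in deterministic polynomial time?
\end{problem}

The same gap remains for Pfaffian graphs~\cite{PS}.

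\subsection{Organization of this paper}

Section~\ref{sec:proof} establishes Theorems~\ref{thm:parity} and~\ref{thm:bicycle} and the Main Theorem. Section~\ref{sec:cons} derives the consequences.

\section{Proof of the Main Theorem}\label{sec:proof}

Throughout this section $G=(V,E)$ is simple and matchable. All polynomials have coefficients in $\mathbb F_2$, and integer coefficients are read modulo two. For an edge set or subgraph $S$, let $x^S$ be the product of the variables on its edges.

For $U\subseteq V$, let $Z_U$ be the sum of $x^R$ over the perfect matchings $R$ of $G-U$, and let $Z:=Z_\emptyset$. We write $Z_{uv}$ and $Z_{tuvz}$ when the vertices of $U$ are listed, and take these to be zero if a vertex is repeated. Since $Z_U^2=\sum_R (x^R)^2$, no terms are lost in squaring. For $y\notin U$, sorting the matchings by the partner of $y$ gives the \emph{expansion at $y$}:
\[
Z_U=\sum_{z\notin U+y}A_{yz}\,Z_{U+y+z}.
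\]

In characteristic two, $Z_U$ is the Pfaffian of the principal submatrix of $A$ indexed by $V-U$. The matrix $P$ is symmetric with zero diagonal, and the standard formulas for Pfaffian minors (see~\cite[Chapter~7]{God}) read
\begin{equation}\label{eq:pf}
Z_{uv}=Z\,P_{uv},\qquad
Z_{tuvz}=Z\,(P_{tu}P_{vz}+P_{tv}P_{uz}+P_{tz}P_{uv}).
\end{equation}
They remain true for repeated vertices, since both sides then vanish.

\subsection{Superposing matchings}

For perfect matchings $M$ and $N$, let $\nu(M,N)$ be the number of cycles in $M\triangle N$. We begin with the usual cancellation of alternating cycles.

\begin{lemma}\label{lem:switch}
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item For $U,W\subseteq V$,
\[
Z_UZ_W=\sum_{Q}x^{Q}\,Z^2_{(U\cap W)\cup V(Q)}.
\]
Here $Q$ ranges over the unions of vertex-disjoint nontrivial paths in $G-(U\cap W)$ whose ends are exactly the vertices of $U\triangle W$, and in which a path is odd precisely when both its ends lie in $U$ or both lie in $W$.
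\item Let $va,vb$ be distinct edges, and let $(M,N)$ range over the pairs of perfect matchings with $va\in M$ and $vb\in N$. If an integer $g(M,N)$ depends only on the monomial $x^Mx^N$, then $\sum g(M,N)x^Mx^N$ is unchanged when restricted to the pairs with $\nu(M,N)=1$. In particular, $\sum\nu(M,N)x^Mx^N=\sum x^Mx^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, superpose a perfect matching of $G-U$ and one of $G-W$. The result consists of common edges, even cycles, and a path system $Q$ as described. On each path, the ends determine which edges come from which matching. On each cycle there are two possibilities. So a superposition with $r$ cycles arises from $2^r$ pairs, and only those without cycles survive.

For $(ii)$, the choice is forced on the cycle through $v$ and is free on every other cycle. So each monomial arises from $2^{\nu-1}$ pairs. The last assertion is the case $g=\nu-1$.
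\end{proof}

If $H$ is a bisubdivision of a cubic graph $J$, then the perfect matchings of $J$ and of $H$ correspond bijectively. On the path replacing an edge $e$, we take the first, third, \dots\ edges if $e$ is in the matching, and the second, fourth, \dots\ edges otherwise. In particular, a perfect matching of $H$ is determined by its edges at the vertices of degree three. The correspondence preserves $\nu$.

A \emph{triple} is a sequence $T=(M_1,M_2,M_3)$ of perfect matchings of $G$. We write $x^T:=x^{M_1}x^{M_2}x^{M_3}$, and we let $H(T)$ be the spanning subgraph with edge set $M_1\cup M_2\cup M_3$. The vertices of degree three in $H(T)$ are the \emph{branch vertices} of $T$. Their number is $k(T)$.

\begin{lemma}\label{lem:triple}
Each component of $H(T)$ is one of the following: an edge common to all three matchings; a cycle on which two of the matchings agree; or a bisubdivision of a cubic graph $J$, where $M_1,M_2,M_3$ correspond to perfect matchings that partition $E(J)$. Moreover, $k(T)$ is even and
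\begin{equation}\label{eq:k}
\frac{k(T)}2\equiv\frac n2+|M_1\cap M_2|+|M_2\cap M_3|+|M_3\cap M_1|\pmod 2.
\end{equation}
\end{lemma}

\begin{proof}
An edge in all three matchings is a component. At a vertex of degree two, one edge lies in a single matching and the other lies in the remaining two. Thus, along a path or cycle through vertices of degree two, the edges lie alternately in one fixed matching and in the other two.

At a branch vertex, each edge lies in exactly one matching. So a thread of degree-two vertices that starts at a branch vertex has odd length, and its first and last edges lie in the same matching. It therefore ends at a different branch vertex. This gives the description of the components.

The edges lying in at least two of the matchings cover every non-branch vertex exactly once, and cover no branch vertex. There are $(n-k(T))/2$ of them, and each contributes $1$ or $3$ to the sum of the three intersections.
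\end{proof}

\subsection{Labelling perfect matchings: a proof of Theorem~\ref{thm:parity}}

For perfect matchings $M,N$ and a triple $T$, define
\begin{gather*}
d(M,N):=\sum_{C}\Big(\frac{|C|}2-1\Big)=\frac n2-|M\cap N|-\nu(M,N),\\
\delta(T):=d(M_1,M_2)+d(M_2,M_3)+d(M_3,M_1)\pmod 2,
\end{gather*}
where $C$ ranges over the cycles of $M\triangle N$. By~\eqref{eq:k},
\begin{equation}\label{eq:delta}
\delta(T)\equiv\frac{k(T)}2+\nu(M_1,M_2)+\nu(M_2,M_3)+\nu(M_3,M_1)\pmod2.
\end{equation}

Each of $\theta$ and $K_4$ has exactly three perfect matchings, and any two of them form a single cycle. Given a conformal bisubdivision of either graph, extend its three perfect matchings by one common perfect matching of the rest of $G$. We call the result a \emph{$\theta$-triple} or a \emph{$K_4$-triple}, respectively. By~\eqref{eq:delta}, a $\theta$-triple has $\delta=0$ and a $K_4$-triple has $\delta=1$.

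The next lemma is known (see Bogdanov~\cite{Bog}). We include the short proof.

\begin{lemma}\label{lem:three}
Let $J$ be a cubic graph, possibly with parallel edges, whose edges are partitioned into perfect matchings $F_1,F_2,F_3$. If $J$ has no other perfect matching, then $J$ is $\theta$ or $K_4$.
\end{lemma}

\begin{proof}
Assume that $J$ has at least four vertices. The set $F_1\cup F_2$ forms a Hamiltonian cycle $C$, since otherwise switching on one of its cycles gives a fourth perfect matching. Number the vertices consecutively along $C$.

Suppose that an edge of $F_3$ joins vertices of different parity. Deleting its ends from $C$ leaves paths of even order. This gives a perfect matching with exactly one edge of $F_3$, which is impossible. Hence each edge of $F_3$ joins vertices of equal parity.

Choose $h\in F_3$, and an arc of $C$ between its ends, so that the arc is as short as possible. The arc has an interior vertex whose parity differs from that of the ends of $h$. Let $h'\in F_3$ cover this vertex. By minimality, the other end of $h'$ lies outside the arc. So the four ends of $h$ and $h'$ alternate in parity around $C$, and deleting them leaves paths of even order. We obtain a perfect matching with exactly two edges of $F_3$. It must be $F_3$ itself, and hence $J=K_4$.
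\end{proof}

\begin{lemma}\label{lem:delta}
$G$ is $K_4$-free if and only if $\delta(T)=0$ for every triple $T$.
\end{lemma}

\begin{proof}
A $K_4$-based graph has a $K_4$-triple. Conversely, suppose that some triple has $\delta=1$. Among such triples, choose $T=(M_1,M_2,M_3)$ so that $H:=H(T)$ has as few edges as possible.

The quantity $\delta(T)$ is a sum of contributions from the components of $H$, so some component $K$ contributes $1$. A component on which two of the matchings agree contributes $0$. By Lemma~\ref{lem:triple}, $K$ is therefore a bisubdivision of a cubic graph $J$. Replacing $M_2$ and $M_3$ by $M_1$ outside $K$ yields a triple with $\delta=1$. By minimality, all other components of $H$ are single edges.

Let $M$ be any perfect matching of $H$. Each term $d(M,M_i)$ appears twice on the right side of
\[
\delta(T)=\delta(M,M_2,M_3)+\delta(M_1,M,M_3)+\delta(M_1,M_2,M),
\]
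so this identity holds modulo two. By symmetry we may assume that $\delta(M,M_2,M_3)=1$. Minimality then gives $M\cup M_2\cup M_3=E(H)$. Hence $M$ contains the edge of $M_1$ at every branch vertex, and so $M=M_1$.

Thus $H$, and with it $J$, has only three perfect matchings. By Lemma~\ref{lem:three}, $T$ is a $\theta$-triple or a $K_4$-triple. Since $\delta(T)=1$, it is a $K_4$-triple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
We may pass from $M$ to $N$ by switching the cycles of $M\triangle N$ one at a time. Hence a labelling $\varphi$ has the stated property if and only if $d(M,N)\equiv\varphi(M)+\varphi(N)\pmod 2$ for all $M$ and $N$. If such a labelling exists, then $\delta$ vanishes on every triple. If $\delta$ vanishes on every triple, fix a perfect matching $M_0$ and take $\varphi(M):=d(M,M_0)\bmod2$. Lemma~\ref{lem:delta} completes the proof.
\end{proof}

\subsection{Counting triples at a claw: a proof of Theorem~\ref{thm:main}$(i)$ and $(ii)$}

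Fix a claw $(v;a,b,c)$, and abbreviate $p_i:=P_{vi}$. Let $\mathcal T$ be the set of triples with $va\in M_1$, $vb\in M_2$ and $vc\in M_3$. For $r\in\{0,2\}$, let $\Theta_r$ be the sum of $x^T$ over those $T\in\mathcal T$ with $k(T)\equiv r\pmod4$. By~\eqref{eq:pf},
\begin{equation}\label{eq:total}
\Theta_0+\Theta_2=x_{va}x_{vb}x_{vc}\,Z^3\,p_ap_bp_c .
\end{equation}

\begin{lemma}\label{lem:vanish}
$G$ is $K_4$-free if and only if $\Theta_0=0$ for every claw. Likewise, $G$ is $\theta$-free if and only if $\Theta_2=0$ for every claw.
\end{lemma}

\begin{proof}
Let $T$ be a $K_4$-triple or a $\theta$-triple. Take the claw at one of its branch vertices, ordered so that $T\in\mathcal T$. The graph $H(T)$ has exactly one perfect matching through each edge of this claw. So no other member of $\mathcal T$ has the monomial $x^T$. This monomial therefore survives in $\Theta_0$ or in $\Theta_2$, respectively.

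Next, suppose that $G$ is $K_4$-free, and consider any claw. Sum~\eqref{eq:delta} over $\mathcal T$ with weights $x^T$. By Lemma~\ref{lem:switch}$(ii)$, applied with the remaining matching held fixed, each of the three terms $\nu$ may be replaced by $1$. Lemma~\ref{lem:delta} now gives
\[
0=\sum_{T\in\mathcal T}\delta(T)\,x^T=\sum_{T\in\mathcal T}\Big(\frac{k(T)}2+3\Big)x^T=\Theta_0 .
\]

Finally, suppose that $\Theta_2\ne0$ for some claw. When $M_3$ is fixed, $k(T)$ depends only on $x^{M_1}x^{M_2}$. By Lemma~\ref{lem:switch}$(ii)$, there is a triple $T\in\mathcal T$ with $k(T)\equiv2\pmod4$ and $\nu(M_1,M_2)=1$. Every branch vertex lies on the cycle $M_1\triangle M_2$. So the component of $H(T)$ containing $v$ is a bisubdivision of a cubic graph $J$ of order $k(T)$, in which the first two matchings form a Hamiltonian cycle.

Colour the vertices of that cycle alternately. Both colour classes have odd size, so some edge of the third matching joins the two classes. This edge and the cycle form a spanning bisubdivision of $\theta$ in $J$. The corresponding subgraph of $G$ is also a bisubdivision of $\theta$. It omits only the interiors of some odd paths and the other components of $H(T)$, so it is conformal.
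\end{proof}

It remains to evaluate $\Theta_0$. By~\eqref{eq:k}, this comes down to counting common edges.

\begin{lemma}\label{lem:common}
Let $va,vb$ be distinct edges, and let $(M,N)$ range over the pairs of perfect matchings with $va\in M$ and $vb\in N$. Then
\[
\sum|M\cap N|\,x^Mx^N=x_{va}x_{vb}\,Z^2\Big[\Big(\frac n2+1\Big)p_ap_b+\eta(v;a,b)\Big].
\]
\end{lemma}

\begin{proof}
Sorting by the common edge, the left side equals $x_{va}x_{vb}\sum_{ij\in E}x_{ij}^2Z_{vaij}Z_{vbij}$. By~\eqref{eq:pf},
\[
Z_{vaij}=Z\big(p_aP_{ij}+y_a(ij)\big),\qquad\text{where } y_a(ij):=p_iP_{aj}+p_jP_{ai},
\]
and similarly for $b$. We expand the product and evaluate three kinds of sums.

First, $\sum_{ij\in E}x_{ij}Z_{ij}=\frac n2Z$, because every perfect matching has $n/2$ edges. Dividing by $Z$ and squaring gives $\sum_{ij\in E}x_{ij}^2P_{ij}^2=\frac n2$.

Second, $\sum_{ij\in E}x_{ij}^2P_{ij}\,y_a(ij)=\sigma(v;a)$ by definition, and likewise for $b$.

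Third, passing from edges to ordered pairs of vertices,
\[
\sum_{ij\in E}x_{ij}^2\,y_a(ij)\,y_b(ij)
=\sum_{i,j\in V}A_{ij}^2\,p_i^2P_{aj}P_{bj}+\sum_{i,j\in V}A_{ij}^2\,p_iP_{ai}\,p_jP_{bj}.
\]
The last sum is $w(v;a,b)$. In the preceding one, $\sum_iA_{ij}^2p_i^2=\big((PA)_{vj}\big)^2$ equals $1$ for $j=v$ and $0$ otherwise. That sum is therefore $p_ap_b$.

Altogether, $Z^{-2}\sum_{ij\in E}x_{ij}^2Z_{vaij}Z_{vbij}$ equals
\[
\tfrac n2\,p_ap_b+p_a\sigma(v;b)+p_b\sigma(v;a)+p_ap_b+w(v;a,b).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:formula}
Put $K(v;a,b,c):=p_c\,w(v;a,b)+p_a\,w(v;b,c)+p_b\,w(v;c,a)$. Then
\[
\Theta_0=x_{va}x_{vb}x_{vc}\,Z^3\,K(v;a,b,c).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:k},
\[
\Theta_0=\sum_{T\in\mathcal T}\Big(\frac n2-1+|M_1\cap M_2|+|M_2\cap M_3|+|M_3\cap M_1|\Big)x^T .
\]
Apply Lemma~\ref{lem:common} to each of the three intersections, and divide by $x_{va}x_{vb}x_{vc}Z^3$. We obtain
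\[
\Big(\frac n2-1+3\Big(\frac n2+1\Big)\Big)p_ap_bp_c+p_c\,\eta(v;a,b)+p_a\,\eta(v;b,c)+p_b\,\eta(v;c,a).
\]
The first coefficient is $2n+2$, which is even. In the remaining terms, each product involving $\sigma$ occurs twice. What is left is $K(v;a,b,c)$.
\end{proof}

If $G$ is matching covered, then $p_ap_bp_c\neq0$. Lemma~\ref{lem:formula} and~\eqref{eq:total} then give
\[
\kappa(v;a,b,c)=\frac{\Theta_0}{\Theta_0+\Theta_2}.
\]
Statements $(i)$ and $(ii)$ of the Main Theorem follow from Lemma~\ref{lem:vanish}.

\subsection{Dealing with odd cycles: proofs of Theorems~\ref{thm:bicycle} and~\ref{thm:main}$(iii)$}

For each odd cycle $C$, define a column vector $r^C$ indexed by $V$, by setting $r^C_u:=Z_{V(C)+u}$ for $u\notin V(C)$ and $r^C_u:=0$ for $u\in V(C)$. Summing over all odd cycles of $G$, put
\[
\Omega:=\sum_Cx^C\,r^C(r^C)^{\mathsf T}.
\]

\begin{lemma}\label{lem:omega}
An edge $uv$ lies in a conformal bicycle if and only if $\Omega_{uv}\ne0$.
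\end{lemma}

\begin{proof}
By Lemma~\ref{lem:switch}$(i)$,
\[
\Omega_{uv}=\sum_{C,Q}x^Cx^Q\,Z^2_{V(C)\cup V(Q)},
\]
where $C$ is an odd cycle and $Q$ is an even $uv$-path disjoint from $C$. Each monomial determines $C$, $Q$ and the matching of the remaining vertices, so nothing cancels. The paths $Q$ correspond to the odd cycles $Q+uv$ through the edge $uv$.
\end{proof}

Although $\Omega$ is a sum over all odd cycles, the product $A\Omega$ has a simple form. For distinct vertices $y$ and $v$, a \emph{lollipop} from $y$ to $v$ is a pair $(C,Q)$ in which $C$ is an odd cycle through $y$, and $Q$ is an odd $yv$-path that meets $C$ only in $y$. Summing over these lollipops, define
\[
\Lambda_{yv}:=\sum_{(C,Q)}x^Cx^Q\,Z^2_{V(C)\cup V(Q)},
\]
and set $\Lambda_{yy}:=0$. We compute $\Lambda$ in two ways.

\begin{lemma}\label{lem:loll1}
$A\Omega=\Lambda$.
\end{lemma}

\begin{proof}
Consider $(Ar^C)_y=\sum_{z\notin V(C)}A_{yz}Z_{V(C)+z}$. If $y\in V(C)$, this is the expansion of $Z_{V(C)-y}$ at $y$. If $y\notin V(C)$, expand each $Z_{V(C)+z}$ at $y$. We get the sum of $A_{yz}A_{yz'}Z_{V(C)+y+z+z'}$ over the ordered pairs $(z,z')$ of distinct vertices outside $V(C)+y$, and this is zero by symmetry. Therefore
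\[
(A\Omega)_{yv}=\sum_{C:\ y\in V(C),\ v\notin V(C)}x^C\,Z_{V(C)-y}\,Z_{V(C)+v}.
\]
For $y=v$ the sum is empty. For $y\neq v$, Lemma~\ref{lem:switch}$(i)$ expands each product as a sum over the odd $yv$-paths in $G-(V(C)-y)$. The result is $\Lambda_{yv}$.
\end{proof}

\begin{lemma}\label{lem:loll2}
$\Lambda_{yv}=Z^2\,\gamma(y)\,P_{yv}$ for all vertices $y$ and $v$.
\end{lemma}

\begin{proof}
Both sides vanish when $y=v$, so let $y\ne v$. By~\eqref{eq:pf}, $Z\gamma(y)$ is the sum of $x_{ya}x_{yb}Z_{ab}$ over the pairs $\{a,b\}$ of neighbours of $y$. Expand each $Z_{ab}$ at $y$. Every set of three neighbours then appears three times, so
\[
Z\gamma(y)=\sum_{\{a,b,c\}\subseteq N(y)}x_{ya}x_{yb}x_{yc}\,Z_{yabc}.
\]
Multiply by $Z_{yv}=ZP_{yv}$, and apply Lemma~\ref{lem:switch}$(i)$ to each product $Z_{yabc}Z_{yv}$.

If $v\notin\{a,b,c\}$, each path system lies in $G-y$. It consists of an odd path joining two of $a,b,c$ and a disjoint even path joining the third to $v$. If $v\in\{a,b,c\}$, each path system is a single odd path in $G-y-v$ joining the other two vertices; we regard $v$ as an even path of length zero.

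In both cases, adding the edges $ya,yb,yc$ closes the odd path into an odd cycle through $y$, and extends the even path to an odd $yv$-path. This is a lollipop from $y$ to $v$. Conversely, each such lollipop arises exactly once, with $\{a,b,c\}$ the set of neighbours of $y$ in the lollipop. The weights agree, so the product is $\Lambda_{yv}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bicycle}]
Lemmas~\ref{lem:loll1} and~\ref{lem:loll2} give
\begin{equation}\label{eq:omega}
\Omega=Z^2\,P\diag(\gamma)\,P,\qquad\text{that is,}\qquad \Omega_{uv}=Z^2\rho(u,v).
\end{equation}
Now apply Lemma~\ref{lem:omega}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(iii)$]
By Theorems~\ref{thm:known}$(i)$ and~\ref{thm:bicycle}, it is enough to show that a simple brick is $\prism$-free if and only if it is exceptional or has no conformal bicycle.

In a conformal bisubdivision of $\prism$, the two subdivided triangles form a conformal bicycle. So a brick without a conformal bicycle is $\prism$-free. The exceptional bricks are $\prism$-free by Theorem~\ref{thm:known}.

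Conversely, take a $\prism$-free simple brick that is not exceptional. By Theorem~\ref{thm:known}$(ii)$ and $(iii)$, it is an odd wheel or it is solid. An odd wheel has no two disjoint odd cycles. In either case there is no conformal bicycle.
\end{proof}

\section{Consequences of the Main Theorem}\label{sec:cons}

\subsection{Recognition}

We use the Schwartz--Zippel Lemma~\cite{Sch,Zip}: a nonzero polynomial of degree at most $D$ vanishes at a uniformly random point over $\mathbb F_q$ with probability at most $D/q$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $q$ be the least power of two with $q\geqslant4n$. Each test substitutes independent uniform elements of $\mathbb F_q$ for all indeterminates. If $A$ becomes singular, the test reports nothing. Otherwise it computes $P$.

\emph{Bicycles.} Let $P^+$ be the strictly upper triangular part of $P$. Then $\gamma(y)=(AP^+A)_{yy}$, and $\rho$ is the matrix $P\diag(\gamma)P$. Report a bicycle if $\rho(u,v)\neq0$ for some edge $uv$. By Theorem~\ref{thm:bicycle}, such a report is correct.

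If $uv$ lies in a conformal bicycle, then $Z\,\Omega_{uv}$ is a nonzero polynomial of degree less than $2n$. With probability at least $1/2$ it does not vanish at the chosen point. In that event $A$ is invertible, and $\rho(u,v)\ne0$ by~\eqref{eq:omega}.

\emph{Bisubdivisions of $K_4$.} By Lemmas~\ref{lem:vanish} and~\ref{lem:formula}, $G$ is $K_4$-free exactly when $K(v;a,b,c)=0$ for every claw. The function $w(v;a,b)$ is symmetric in $a$ and $b$, and $w(v;a,a)=0$. So the expression $K(v;a,b,c)$ also vanishes whenever two of $a,b,c$ coincide.

To test all claws at once, take matrices $R_1,R_2,R_3$ that have a new indeterminate in position $(v,a)$ for each ordered pair of adjacent vertices, and zeros elsewhere. Then $G$ is $K_4$-free if and only if
\[
F:=\sum_{v,a,b,c}(R_1)_{va}(R_2)_{vb}(R_3)_{vc}\,K(v;a,b,c)
\]
is zero. Let $\circ$ denote the entrywise product, and put $Y_i:=R_iP$ and $U_i:=P\circ Y_i$. The definition of $w$ gives
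\[
F=\sum_{v\in V}\ \sum_{(i,j,l)}(Y_i)_{vv}\,\big(U_j\,(A\circ A)\,U_l^{\mathsf T}\big)_{vv},
\]
where $(i,j,l)$ runs over the three cyclic shifts of $(1,2,3)$. So $F$ can be evaluated with a bounded number of matrix products. Report a bisubdivision if its value is nonzero.

By Lemma~\ref{lem:formula}, $Z^3F$ is a polynomial of degree at most $3n/2$. If $G$ is $K_4$-based, then $Z\cdot Z^3F$ is a nonzero polynomial of degree at most $2n$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:corp}]
Theorem~\ref{thm:alg}, applied to the underlying simple graph, covers $K_4$-free graphs, solid bricks and Birkhoff--von Neumann graphs. For $\prism$, compute the bricks, discard the exceptional ones, and run the bicycle test on each of the others. The exceptional bricks are cubic and are easily recognized in polynomial time.

For the search problem, let $J\in\{K_4,\prism\}$. The tests extend to arbitrary graphs as follows. Answer negatively if there is no perfect matching. Otherwise delete the edges that lie in no perfect matching, and test each remaining component. This is valid because a conformal bisubdivision of $J$ is connected and each of its edges lies in a perfect matching.

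Now examine the edges one at a time, deleting an edge whenever a conformal bisubdivision of $J$ survives its deletion. Repeat each test $O(\log n)$ times, so that with high probability all answers are correct. The final spanning subgraph is edge-minimal. It therefore consists of a bisubdivision of $J$ and a perfect matching of the other vertices.
\end{proof}

\subsection{Near-bipartite graphs}

The deterministic algorithms rest on the following theorem of Giannopoulou and Wiederrecht~\cite{GW}.

\begin{theorem}\label{thm:gw}{\sc[Two Alternating Paths in Bipartite Graphs]}\newline
Let $H'$ be a matchable bipartite graph with distinct vertices $s_1,s_2$ in one colour class and $t_1,t_2$ in the other. One can decide in polynomial time whether there exist a perfect matching $M$ and vertex-disjoint paths $Q_1,Q_2$ such that each $Q_i$ joins $s_i$ to $t_i$ and $M$ contains a perfect matching of the path $Q_i-s_i-t_i$.
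\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:nb}]
$(i)$ Let $\mathcal M_1$ be the set of perfect matchings of $G$ that contain $e$ and $f$, and let $\mathcal M_0$ be the set of the others. Both sets are nonempty. Put $M^*:=M-e-f+a_1b_1+a_2b_2$ for $M\in\mathcal M_1$, and $M^*:=M$ for $M\in\mathcal M_0$. Each $M^*$ is a bijection between the colour classes of $H$. Fix orderings of these classes, and let $\varepsilon(M)$ be the parity of $M^*$. Then $d(M^*,N^*)\equiv\varepsilon(M)+\varepsilon(N)\pmod2$. If $M$ and $N$ lie in the same set $\mathcal M_i$, then $d(M,N)=d(M^*,N^*)$.

Now let $M\in\mathcal M_1$ and $N\in\mathcal M_0$. The union of $M-e-f$ and $N$ has two components that are odd paths with ends in $\{a_1,a_2,b_1,b_2\}$. They show that $H$ links $(a_1b_1,a_2b_2)$ or $(a_1b_2,a_2b_1)$. Set $t(M,N):=1$ in the first case and $t(M,N):=0$ in the second. Conversely, any pair of paths witnessing either linkage arises from some such $M$ and $N$: take alternate edges of the paths, together with a perfect matching of the remaining vertices.

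Note that $d(M,N)$ is $n/2$ minus the number of components of $M\cup N$. The two paths lie in one component of $M\cup N$, and in $1+t(M,N)$ components of $M^*\cup N$. Hence
\[
d(M,N)\equiv\varepsilon(M)+\varepsilon(N)+t(M,N)\pmod2.
\]
It follows that $\delta$ vanishes on triples contained in $\mathcal M_0$ or in $\mathcal M_1$. For $M,M'\in\mathcal M_1$ and $N,N'\in\mathcal M_0$, we have
\[
\delta(M,N,N')\equiv t(M,N)+t(M,N'),\qquad \delta(M,M',N)\equiv t(M,N)+t(M',N).
\]
By Lemma~\ref{lem:delta}, $G$ is $K_4$-free if and only if $t$ is constant on $\mathcal M_1\times\mathcal M_0$. This proves $(i)$.

$(ii)$ A cycle of $G$ is odd exactly when it contains just one of $e$ and $f$. So deleting $e$ and $f$ from a conformal bicycle leaves paths witnessing that $H$ links $(a_1a_2,b_1b_2)$, and this step is reversible.

$(iii)$ The edges $e,f$ can be found by trying all pairs. We reduce each of the three linkage questions to Theorem~\ref{thm:gw}.

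For the two questions in $(i)$, attach a new pendant path of length three at each of $a_1,a_2,b_1,b_2$. For the question in $(ii)$, attach pendant paths of length three at $a_1,b_1$ and of length two at $a_2,b_2$. In each case, the new terminal is the neighbour of the leaf on the pendant path. The two new terminals of each pair then lie in opposite colour classes.

A perfect matching of the new graph $H'$ is forced on the pendant paths. It restricts to a perfect matching of $H-\{a_1,a_2,b_1,b_2\}$ in the first construction, and of $H-a_1-b_1$ in the second. The former graph is matchable because $\mathcal M_1\neq\emptyset$, and the latter because $H$ is bipartite and matching covered. So $H'$ is matchable.

Given $M,Q_1,Q_2$ as in Theorem~\ref{thm:gw}, the parts of $Q_1$ and $Q_2$ in $H$ join the required vertices, and $M$ matches the other vertices of $H$ among themselves. Conversely, paths witnessing the linkage in $H$ extend along the pendant paths to a solution in $H'$.

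Thus $K_4$-freeness and the existence of a conformal bicycle can be decided in polynomial time. Finally, a near-bipartite graph has exactly one brick, and that brick is near-bipartite~\cite[Exercise~8.3.3]{LM}. By Theorems~\ref{thm:main}$(iii)$ and~\ref{thm:bicycle}, $G$ is $\prism$-free if and only if this brick is exceptional or has no conformal bicycle.
\end{proof}

\subsection{Lengths of conformal cycles modulo 4}

\begin{proof}[Proof of Theorem~\ref{thm:mod4}]
Fix distinct edges $va$ and $vb$. For $r\in\{0,2\}$, let $L_r$ be the sum of $x^CZ_{V(C)}^2$ over the cycles $C$ through $va$ and $vb$ whose length is $r\pmod4$. No terms cancel, so $L_r\neq0$ exactly when some such cycle is conformal.

Let $(M,N)$ range over the pairs of perfect matchings with $va\in M$ and $vb\in N$. If $M\triangle N$ is a single cycle $C$, then $|C|/2=n/2-|M\cap N|$. Lemmas~\ref{lem:switch}$(ii)$ and~\ref{lem:common} therefore give
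\begin{align*}
L_0&=\sum\Big(\frac n2-1+|M\cap N|\Big)x^Mx^N=x_{va}x_{vb}\,Z^2\,\eta(v;a,b),\\
L_0+L_2&=\sum x^Mx^N=x_{va}x_{vb}\,Z^2\,P_{va}P_{vb}.
\end{align*}
Both characterizations follow, since every conformal cycle is even. Each $L_r$ has degree at most $n$, and can be evaluated in polynomial time at any point where $A$ is invertible. The Schwartz--Zippel Lemma now gives the algorithms, as in the proof of Theorem~\ref{thm:alg}.
\end{proof}

\end{document}
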